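\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\Exp}{{\sf E}}
\newcommand{\Pro}{{\sf P}}
\newcommand{\Hyp}{{\sf H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ccab}{\mathcal{C}_{\alpha,\beta}}
\newcommand{\pb}{\mathbf{p}}
\newcommand{\qb}{\mathbf{q}}

\begin{document}

\begin{center}
\large\bf A SHORT PROOF OF ALMOST OPTIMALITY FOR SEQUENTIAL TESTS\\
OF DISCRETE COMPOSITE HYPOTHESES
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip

\begin{quotation}
\small
\noindent{\it Abstract:} For a simple null hypothesis and finitely many alternatives, Fellouris and Tartakovsky showed that suitably weighted mixture and generalized likelihood ratio tests minimize a weighted expected sample size up to an $o(1)$ term. Their proof rests on Lorden's theory of almost Bayes procedures and on nonlinear renewal theory. We give a short proof that uses neither. It is based on the observation that, under the null hypothesis, the second largest likelihood ratio is bounded at all times by one random variable $W$ with $\Exp_0[W\log^+W]<\infty$. As a result, the problem splits into separate one-sided problems, one for each alternative. The error levels need only satisfy $\beta|\log\alpha|\to0$, so the proof also covers the asymmetric case that those authors conjectured. Almost minimaxity follows at once.

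\smallskip
\noindent{\it Key words and phrases:} Asymptotic optimality, Generalized likelihood ratio, Hellinger affinity, Mixture-based tests, One-sided tests.
\end{quotation}

\section{Introduction}

Suppose that independent observations $X_1,X_2,\dots$ with a common density $f$, relative to a $\sigma$-finite measure $\nu$, arrive one at a time, and that we have to decide between
\[
\Hyp_0: f=f_0 \qquad\text{and}\qquad \Hyp_1: f\in\{f_1,\dots,f_K\}.
\]
Here $f_0,\dots,f_K$ are densities of distinct distributions and have the same support. We write $\Pro_j$ and $\Exp_j$ for probability and expectation when $f=f_j$. Stopping times take values in $\{0,1,\dots,\infty\}$ and refer to the filtration $\cF_t=\sigma(X_1,\dots,X_t)$, with $\cF_0$ trivial. A \emph{sequential test} $\delta=(T,d)$ samples until a stopping time $T$ and, on $\{T<\infty\}$, makes an $\cF_T$-measurable decision $d\in\{0,1\}$. Thus, $\{d=j\}$ is the event that the test stops and accepts $\Hyp_j$. The competing tests form the class
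\[
\ccab=\Bigl\{\delta:\ \Pro_0(d=1)\le\alpha,\ \ \max_{1\le i\le K}\Pro_i(d=0)\le\beta\Bigr\}.
\]
Given positive numbers $\pb=(p_1,\dots,p_K)$ that sum to one, we want to minimize $\Exp^{\pb}[T]=\sum_i p_i\Exp_i[T]$ over $\ccab$.

For $K=1$, the classical answer is the sequential probability ratio test \citep{WW48}. For $K>1$, one looks for tests that are optimal as $\alpha,\beta\to0$. \citet{TLY03} proved optimality up to an $O(1)$ term under each alternative for the generalized likelihood ratio test in multichannel problems. For open-ended mixture tests, minimax results were obtained by \citet{Pollak78}, up to $O(1)$ in exponential families, and by \citet{FT12}, up to $o(1)$.

The main theorem of \citet[Theorem 4]{FT13} evaluates $\inf_{\delta\in\ccab}\Exp^{\pb}[T]$ up to $o(1)$ when $|\log\alpha|\sim|\log\beta|$. It also shows that this value is attained by a \emph{mixture likelihood ratio test} (MiLRT) and by a \emph{weighted generalized likelihood ratio test} (WGLRT). The proof invokes the theorem of \citet{Lorden77} that certain rules are within $o(c)$ of the Bayes risk when the sampling cost $c$ is small. It then converts this into a frequentist statement, with the help of expansions from nonlinear renewal theory under both hypotheses. The survey of \citet{BT24} presents the multichannel version of the theorem by the same route and under the same condition on $\alpha$ and $\beta$, although it notes that Lorden's multihypothesis results extend to asymmetric error rates. The recent $O(1)$ optimality results of \citet{LS26} in multiple testing also pass through Bayesian optimality. We know of no proof of the theorem that avoids Lorden's.

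In this paper we give such a proof. Beyond elementary probability, it uses only Wald's identities and the renewal theorem for an ordinary random walk. The idea is that under $\Pro_0$ two likelihood ratios are very rarely large together (Lemma~\ref{L1}), and this one fact is used twice. For the upper bound, it shows that a mixture crosses a high level essentially only when one of its terms does, so a union bound suffices. For the lower bound, it shows that any test in $\ccab$ identifies the true alternative with high probability when it stops. The test therefore contains $K$ one-sided tests, which have to share the type-I error $\alpha$.

The proof requires only $\beta|\log\alpha|\to0$. In particular, it applies when $\log\alpha/\log\beta$ stays away from zero and infinity, as conjectured in Remark~3 of \citet{FT13}. It also needs no moment assumption under $\Pro_0$ and allows arbitrary weights in the statistic that is used to accept $\Hyp_0$. We do not revisit the results of that paper on the expected sample size under $\Pro_0$.

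Several ingredients are borrowed. The one-sided bound of Lemma~\ref{L2} is known; see \citet[pp.~107--108]{CRS71}, \citet{Lorden77} and \citet[Section 2.2]{FT12}. We include a proof, which is a version of the dynamic programming argument of \citet{WW48} and \citet{ABG49}. Comparing a composite test with an ensemble of simple ones is an idea found in \citet{Lorden72}, and the use of Hellinger affinities for product measures goes back to \citet{Kakutani48}. The type-II error bound and the pathwise bound on the sample size in Section~\ref{S3} also appear in \citet{FT13}. The final optimization is the one that derives the entropy bound for codes from Kraft's inequality \citep[Chapter 5]{CT06}.

Section~\ref{S2} collects the notation and the classical facts that we use. Section~\ref{S3} bounds the operating characteristics of the two tests. Section~\ref{S4} proves a matching bound for arbitrary tests and deduces almost optimality and almost minimaxity. Section~\ref{S5} concludes.

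\section{Notation, Assumptions and Preliminaries}\label{S2}

\subsection{Facts from renewal theory}

For $1\le i\le K$ and $t\ge0$, let
\[
\Lambda_t^i=\prod_{n=1}^t\frac{f_i(X_n)}{f_0(X_n)},\qquad Z_t^i=\log\Lambda_t^i,\qquad I_i=\Exp_i[Z_1^i].
\]
The following assumption is in force throughout. It implies $0<I_i<\infty$.

\medskip
\noindent (A) For every $1\le i\le K$, $Z_1^i$ is non-arithmetic under $\Pro_i$ and $\Exp_i[(Z_1^i)^2]<\infty$.
\medskip

If $T$ is a stopping time and $G\in\cF_T$ is contained in $\{T<\infty\}$, then Wald's likelihood ratio identity states that
\begin{equation}\label{wald}
\Pro_i(G)=\Exp_0[\Lambda_T^i;\,G],\qquad \Pro_0(G)=\Exp_i[1/\Lambda_T^i;\,G].
\end{equation}
For $c>0$, let $\tau_c^i=\inf\{t\ge1: Z_t^i\ge c\}$. By the renewal theorem for random walks \citep[Chapter 2]{Woodroofe82}, (A) implies that $\Exp_i[\tau^i_c]<\infty$ and that, as $c\to\infty$, the overshoot $Z^i_{\tau_c^i}-c$ converges in law under $\Pro_i$ to a distribution $\cH_i$, while its mean converges to the finite mean of $\cH_i$. Put
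\[
\kappa_i=\int x\,\cH_i(dx),\qquad \gamma_i=\int e^{-x}\,\cH_i(dx),\qquad \cL_i=\gamma_iI_i .
\]
The $\cL_i$ are the $\cL$-numbers of \citet{Lorden77}; their series representation will not be needed. Wald's equation and \eqref{wald} give, as $c\to\infty$,
\begin{align}
I_i\,\Exp_i[\tau_c^i]&=c+\kappa_i+o(1),\label{ren1}\\
\Pro_0(\tau_c^i<\infty)=\Exp_i\bigl[1/\Lambda^i_{\tau_c^i}\bigr]&=e^{-c}\,(\gamma_i+o(1)).\label{ren2}
\end{align}
Clearly, the probability in \eqref{ren2} is at most $e^{-c}$ for every $c>0$.

\subsection{The two tests}

For a vector $\qb=(q^1,\dots,q^K)$ of positive weights, write $|\qb|=\sum_iq^i$ and
\[
\Lambda_t(\qb)=\sum_{i=1}^Kq^i\Lambda_t^i,\qquad \hat\Lambda_t(\qb)=\max_{1\le i\le K}q^i\Lambda_t^i .
\]
Fix two such vectors $\qb_0,\qb_1$, and let $A,B>1$ be thresholds. The MiLRT stops at the first $t\ge1$ for which $\Lambda_t(\qb_1)\ge B$ or $\Lambda_t(\qb_0)\le 1/A$. It accepts $\Hyp_1$ if the former inequality holds, and $\Hyp_0$ otherwise. The WGLRT is the same rule with $\hat\Lambda$ in place of $\Lambda$. We can treat the two tests together, because all that we use about their statistics is
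\begin{equation}\label{sandwich}
q^i\Lambda_t^i\le\hat\Lambda_t(\qb)\le\Lambda_t(\qb),\qquad 1\le i\le K.
\end{equation}

\section{Asymptotic Bounds for the Operating Characteristics}\label{S3}

In this section, $(T,d)$ denotes either the MiLRT or the WGLRT, and $\Gamma=\sum_jq_1^j\gamma_j$.

\subsection{Error probabilities}

Let $W$ be the supremum over time of the second largest likelihood ratio, i.e.,
\[
W=\sup_{t\ge0}\ \max_{i\ne j}\ \min\{\Lambda_t^i,\Lambda_t^j\},
\]
where $i,j$ range over $1,\dots,K$, and $W=0$ if $K=1$.

\begin{lemma}\label{L1}
We have $\Exp_0[W\log^+W]<\infty$. Hence, as $y\to\infty$,
\begin{equation}\label{tail}
y\,\Pro_0(W>y)\le\Exp_0[W;\,W>y]=o(1/\log y).
\end{equation}
\end{lemma}

\begin{proof}
Bounding the supremum by a sum and the minimum by the geometric mean,
\[
W\log^+W\le\sum_{i\ne j}\sum_{t\ge1}(\Lambda_t^i\Lambda_t^j)^{1/2}\,|Z_t^i| .
\]
Fix $i\neq j$. Since the two distributions differ, $\rho=\Exp_0[(\Lambda_1^i\Lambda_1^j)^{1/2}]=\int(f_if_j)^{1/2}d\nu<1$. Bound $|Z_t^i|$ by the sum of the absolute values of its $t$ increments. Independence and the Cauchy--Schwarz inequality then give
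\[
\Exp_0\bigl[(\Lambda_t^i\Lambda_t^j)^{1/2}|Z_t^i|\bigr]
\le t\rho^{t-1}\,\Exp_0\bigl[(\Lambda_1^i\Lambda_1^j)^{1/2}|Z_1^i|\bigr]
\le t\rho^{t-1}\,\bigl(\Exp_i[(Z_1^i)^2]\bigr)^{1/2},
\]
which is summable in $t$. Finally, $\log y\cdot\Exp_0[W;\,W>y]\le\Exp_0[W\log W;\,W>y]\to0$.
\end{proof}

\begin{theorem}\label{T1}
Let $\psi(B)=\Pro_0\bigl(\Lambda_t(\qb_1)\ge B\text{ for some }t\ge1\bigr)$. Then
\[
\Pro_i(d=0)\le\frac1{Aq_0^i}\quad(1\le i\le K),\qquad \Pro_0(d=1)\le\psi(B),\qquad \limsup_{B\to\infty}B\psi(B)\le\Gamma .
\]
\end{theorem}

\begin{proof}
By \eqref{sandwich}, $\Lambda_T^i\le1/(Aq_0^i)$ on $\{d=0\}$, so the first bound follows from \eqref{wald}. The second is immediate from \eqref{sandwich}. For the third, note that at any time all likelihood ratios but one are at most $W$, so that
\[
\Lambda_t(\qb_1)\le\max_j q_1^j\Lambda_t^j+|\qb_1|\,W .
\]
Therefore, for fixed $\epsilon\in(0,1)$, \eqref{ren2} and \eqref{tail} yield
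\begin{align*}
\psi(B)&\le\sum_{j=1}^K\Pro_0\bigl(q_1^j\Lambda_t^j\ge(1-\epsilon)B\text{ for some }t\ge1\bigr)+\Pro_0\bigl(|\qb_1|W>\epsilon B\bigr)\\
&=\frac1B\Bigl(\frac{\Gamma}{1-\epsilon}+o(1)\Bigr).
\end{align*}
Now let $\epsilon\to0$.
\end{proof}

By Theorem~\ref{T1}, the number $\Gamma_\alpha=\max\{\Gamma,\ \sup_{b\ge\Gamma/\alpha}b\psi(b)\}$ tends to $\Gamma$ as $\alpha\to0$, and
\begin{equation}\label{level}
B\,\Pro_0(d=1)\le\Gamma_\alpha\qquad\text{whenever }B\ge\Gamma/\alpha .
\end{equation}
Consequently, for small $\alpha$ and $\beta$, both tests belong to $\ccab$ if
\begin{equation}\label{thresholds}
A=\frac1{\beta\min_iq_0^i},\qquad B=\frac{\Gamma_\alpha}{\alpha}.
\end{equation}

\subsection{Expected sample sizes}

Only an upper bound is required here. The matching lower bound will come from Section~\ref{S4}.

\begin{theorem}\label{T2}
Suppose that $\alpha\to0$ and that either $B=\Gamma_\alpha/\alpha$ or $\Pro_0(d=1)\sim\alpha$. Then
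\[
I_i\,\Exp_i[T]\le|\log\alpha|+\kappa_i+\log(\Gamma/q_1^i)+o(1),\qquad1\le i\le K.
\]
\end{theorem}

\begin{proof}
Let $B'=\max\{B,\Gamma/\alpha\}$. Then $B'\sim\Gamma/\alpha$; this is clear in the first case and follows from \eqref{level} in the second. By \eqref{sandwich}, $T\le\tau_c^i$ with $c=\log(B'/q_1^i)$, and \eqref{ren1} applies.
\end{proof}

\section{Asymptotic Optimality Properties}\label{S4}

\subsection{A lower bound for arbitrary tests}

We first treat one-sided tests against a single alternative.

\begin{lemma}\label{L2}
For every $1\le i\le K$, as $a\to0$,
\[
\inf\bigl\{I_i\,\Exp_i[S]:\ \Pro_0(S<\infty)\le a\bigr\}\ge|\log a|+\kappa_i+\log\gamma_i+o(1),
\]
where the infimum is over stopping times $S$.
\end{lemma}

\begin{proof}
We drop the index $i$, except in $\Pro_i$ and $\Exp_i$. For $x>0$, let
\[
v(x)=\inf_S\bigl\{I\,\Exp_i[S]+x\,\Pro_0(S<\infty)\bigr\},
\]
the infimum being over all stopping times. The function $v$ is concave, hence continuous, and $v(x)/x$ is nonincreasing. The rule $S\equiv0$ costs $x$, whereas any other rule has $S\ge1$ and costs at least $I$. So $v(x)\le x$, with equality for $x\le I$. Taking $S=\tau_{\log x}$ shows that $v(x)=O(\log x)$ as $x\to\infty$. Thus, there is an $x_*\in(0,\infty)$ such that $v(x)=x$ for $x\le x_*$ and $v(x)<x$ for $x>x_*$.

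Let $x>x_*$, so that only rules with $S\ge1$ matter in the infimum. Given $X_1$, such a rule defines a stopping time $S-1$ for $X_2,X_3,\dots$, and by \eqref{wald} its cost equals
\[
I+\Exp_i\Bigl[I\,\Exp_i[S-1\,|\,X_1]+\frac{x}{\Lambda_1}\,\Pro_0(S<\infty\,|\,X_1)\Bigr].
\]
Therefore,
\begin{equation}\label{bellman}
v(x)\ge I+\Exp_i[v(x/\Lambda_1)],\qquad x>x_*.
\end{equation}
Let $c=\log(x/x_*)$, so that $\tau=\tau_c$ is the first time at which $x/\Lambda_t\le x_*$. By \eqref{bellman}, the process $I\,(t\wedge\tau)+v(x/\Lambda_{t\wedge\tau})$ is a nonnegative $\Pro_i$-supermartingale. Since $v(x/\Lambda_\tau)=x/\Lambda_\tau$, Fatou's lemma and \eqref{ren1}--\eqref{ren2} give, as $x\to\infty$,
\[
v(x)\ge I\,\Exp_i[\tau]+x\,\Exp_i[1/\Lambda_\tau]=\log x+\kappa+(\gamma x_*-\log x_*)+o(1).
\]
Whatever the value of $x_*$, we have $\gamma x_*-\log x_*\ge1+\log\gamma$, because $\log y\le y-1$. To finish, take $x=1/a$ and note that $\Pro_0(S<\infty)\le a$ implies $I\,\Exp_i[S]\ge v(1/a)-1$.
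\end{proof}

The next theorem shows how the $K$ alternatives compete for the type-I error. It plays the role of Kraft's inequality, with $I_i\Exp_i[T]$ in place of the length of a codeword.

\begin{theorem}\label{T3}
If $\alpha,\beta\to0$ so that $\beta|\log\alpha|\to0$, then, uniformly in $(T,d)\in\ccab$,
\begin{equation}\label{kraft}
\sum_{i=1}^K\gamma_i\,e^{\kappa_i-I_i\Exp_i[T]}\le\alpha\,(1+o(1)).
\end{equation}
\end{theorem}

\begin{proof}
Let $(T,d)\in\ccab$. None of the $o(\cdot)$ terms below depends on this test. The events
\[
G_i=\{d=1,\ \Lambda_T^i>\Lambda_T^j\text{ for all }j\ne i\},\qquad 1\le i\le K,
\]
are disjoint subsets of $\{d=1\}$, so $\sum_i\Pro_0(G_i)\le\alpha$.

Fix $i$. We may assume that $\Exp_i[T]<\infty$, since otherwise the $i$th term of \eqref{kraft} vanishes. On $\{d=1\}\setminus G_i$ we have $\Lambda_T^i\le\Lambda_T^j$ for some $j\neq i$, and hence $\Lambda_T^i\le W$. By \eqref{wald} and \eqref{tail},
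\begin{equation}\label{miss}
\begin{aligned}
\Pro_i(G_i^c)&\le\beta+\Exp_0[W;\,d=1]\\
&\le\beta+\alpha^{1/2}+\Exp_0[W;\,W>\alpha^{-1/2}]=o(1/|\log\alpha|).
\end{aligned}
\end{equation}

We now turn the test into a one-sided test against $f_i$. With $c=2|\log\alpha|$, let
\[
S=\begin{cases}T&\text{on }G_i,\\ \inf\{t>T:\ Z_t^i-Z_T^i\ge c\}&\text{on }G_i^c,\end{cases}
\]
where $S=\infty$ if $T=\infty$. By the strong Markov property, \eqref{ren1} and \eqref{miss},
\begin{align*}
\Pro_0(S<\infty)&\le\Pro_0(G_i)+\Pro_0(\tau_c^i<\infty)\le\Pro_0(G_i)+\alpha^2,\\
\Exp_i[S]&=\Exp_i[T]+\Pro_i(G_i^c)\,\Exp_i[\tau_c^i]=\Exp_i[T]+o(1).
\end{align*}
Applying Lemma~\ref{L2} with $a=\Pro_0(G_i)+\alpha^2\le2\alpha$, we obtain
\[
\gamma_i\,e^{\kappa_i-I_i\Exp_i[T]}\le\bigl(\Pro_0(G_i)+\alpha^2\bigr)(1+o(1)).
\]
Summation over $i$ proves \eqref{kraft}.
\end{proof}

\subsection{Almost optimality}

Let $\delta^*=(T^*,d^*)$ be the MiLRT or the WGLRT with $q_1^i=p_i/\cL_i$ and any fixed $\qb_0$. The tests in \citet{FT13} correspond to $q_0^i=p_i\cL_i$. Define
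\[
C_i(\pb)=\log\Bigl(\sum_{j=1}^K\frac{p_j}{I_j}\Bigr)-\log\frac{p_i}{I_i},\qquad 1\le i\le K.
\]
Since $|\log\alpha|\sim|\log\beta|$ implies $\beta|\log\alpha|\to0$, the following result contains Theorem~4 of that paper.

\begin{theorem}\label{T4}
Suppose that {\rm (A)} holds and that $\alpha,\beta\to0$ so that $\beta|\log\alpha|\to0$.
\begin{enumerate}
\item[(a)] We have
\begin{equation}\label{main}
\inf_{\delta\in\ccab}\Exp^{\pb}[T]=\sum_{i=1}^K\frac{p_i}{I_i}\Bigl[|\log\alpha|+\kappa_i+\log\gamma_i+C_i(\pb)\Bigr]+o(1).
\end{equation}
\item[(b)] For any thresholds such that $\delta^*\in\ccab$ and $\Pro_0(d^*=1)\sim\alpha$,
\[
\Exp^{\pb}[T^*]=\inf_{\delta\in\ccab}\Exp^{\pb}[T]+o(1).
\]
\item[(c)] The thresholds \eqref{thresholds} satisfy the conditions in {\rm (b)}.
\end{enumerate}
\end{theorem}

\begin{proof}
For the present weights, $\Gamma=\sum_jp_j/I_j$. The numbers $w_i=p_i/(I_i\Gamma)$ sum to one, and $C_i(\pb)=-\log w_i$. Let $m_i$ denote the expression in square brackets in \eqref{main}, so that $\gamma_ie^{\kappa_i}=\alpha w_ie^{m_i}$. Then \eqref{kraft} reads
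\[
\sum_{i=1}^Kw_i\,e^{m_i-I_i\Exp_i[T]}\le1+o(1).
\]
Since $e^y\ge1+y$, it follows that, uniformly in $\ccab$,
\begin{equation}\label{lower}
\Exp^{\pb}[T]=\Gamma\sum_{i=1}^Kw_i\,I_i\Exp_i[T]\ge\Gamma\sum_{i=1}^Kw_im_i+o(1).
\end{equation}
The last expression is the right-hand side of \eqref{main}.

In the other direction, $\Gamma/q_1^i=\gamma_i/w_i$, so Theorem~\ref{T2} gives
\begin{equation}\label{upper}
I_i\,\Exp_i[T^*]\le m_i+o(1),\qquad 1\le i\le K,
\end{equation}
both for the thresholds \eqref{thresholds} and for any thresholds as in (b). In either case $\delta^*\in\ccab$, so \eqref{lower} and \eqref{upper} prove (a) and (b).

For (c), we already know that $\delta^*\in\ccab$. If $\Pro_0(d^*=1)\le(1-\epsilon)\alpha$ along a subsequence for some $\epsilon\in(0,1)$, then \eqref{lower} would apply to $\delta^*$ with $(1-\epsilon)\alpha$ in place of $\alpha$. This would raise every $m_i$ by $|\log(1-\epsilon)|$ and contradict \eqref{upper}.
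\end{proof}

\subsection{Almost minimaxity}

The same two inequalities give Theorem~5 of \citet{FT13}, again under the weaker condition on $\alpha$ and $\beta$.

\begin{corollary}
Under the assumptions of Theorem~\ref{T4},
\[
\inf_{\delta\in\ccab}\ \max_{1\le i\le K}I_i\,\Exp_i[T]=|\log\alpha|+\log\Bigl(\sum_{j=1}^K\gamma_je^{\kappa_j}\Bigr)+o(1).
\]
This value is attained up to $o(1)$ by $\delta^*$ when $p_i$ is proportional to $\cL_ie^{\kappa_i}$ and the thresholds are as in Theorem~\ref{T4}{\rm(b)}.
\end{corollary}

\begin{proof}
For this choice of $\pb$, $w_i$ is proportional to $\gamma_ie^{\kappa_i}$, so every $m_i$ equals $|\log\alpha|+\log\sum_j\gamma_je^{\kappa_j}$. A maximum is at least as large as a weighted average, so the lower bound follows from \eqref{lower}. The upper bound is \eqref{upper}, and suitable thresholds exist by Theorem~\ref{T4}(c).
\end{proof}

\section{Conclusion}\label{S5}

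Up to $o(1)$ terms, testing against $K$ alternatives amounts to running $K$ one-sided tests that share the type-I error. The weighted criterion is minimized by giving the $i$th alternative the share $w_i\alpha$, with $w_i$ proportional to $p_i/I_i$, and the weights $q_1^i=p_i/\cL_i$ produce this allocation. The term $C_i(\pb)=-\log w_i$ is the price of receiving only that share. The interaction between the alternatives is controlled entirely by Lemma~\ref{L1}, which is why the classical theory of a single random walk is enough.

\end{document}
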